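# Warm or cold? Power posterior predictives in singular models

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how the temperature of a power posterior affects prediction in regression models that need not be identifiable. Predictives at different temperatures agree to first order if and only if the prior on regression functions is, near the truth, Lebesgue measure on a subspace. When it is not, we determine which temperatures improve on Bayes for two broad classes of singularities. The first contains deep linear networks with a bottleneck wider than the true rank, and shallow networks with redundant units in high dimension. There every warm posterior predicts strictly better than Bayes, and a cold posterior effect arises only if the likelihood overstates the noise beyond a critical level. The second contains wide networks with fixed output weights, and there the ordering is reversed. Either gain can be an arbitrarily large factor.

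## 1 Introduction

Tempering the likelihood is among the most common modifications of Bayes' rule. Given a prior $\pi$, a model $f_\theta$ and a temperature $\tau>0$, the *power posterior* is

$$\pi_n^{(\tau)}(d\theta)\propto\prod_{i=1}^n f_\theta(y_i\mid x_i)^\tau\,\pi(d\theta).$$

We call it *warm* if $\tau<1$ and *cold* if $\tau>1$. Warm posteriors guard against misspecification (Grünwald and van Ommen, 2017) and concentrate under weak conditions (Bhattacharya et al., 2019). Cold posteriors often predict better than Bayes in neural networks (Wenzel et al., 2020). This *cold posterior effect* has been linked to overstated noise (Adlam et al., 2020; Aitchison, 2021; Kapoor et al., 2022), to the prior (Fortuin et al., 2022; Cheng et al., 2026) and to underfitting (Zhang et al., 2024).

Many rules for choosing $\tau$ exist (Holmes and Walker, 2017; Syring and Martin, 2019; Ray et al., 2026). McLatchie et al. (2024) showed that, under posterior concentration, all fixed temperatures give the same predictive in the limit. They observed numerically that this agreement survives magnification by $n^{1/2}$, and asked what happens in non-identifiable models such as neural networks.

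The closest earlier work on that question is the singular learning theory of Watanabe (2009, 2010). In a well-specified analytic model, the predictive Kullback–Leibler risk is $n^{-1}[\lambda/\tau+(1-1/\tau)\nu(\tau)]$ to first order. Here $\lambda$ is the *learning coefficient* and $\nu$ the *singular fluctuation*. The coefficient $\lambda$ has been computed for several models, including deep linear networks (Aoyagi and Watanabe, 2005; Aoyagi, 2024; Lehalleur and Rimányi, 2024). Far less is known about $\nu$. It equals $\lambda$ in regular and quasi-regular models (Yamada and Watanabe, 2012), and is otherwise usually estimated by simulation; see Plummer (2026) for a recent account of tempering in singular models. The formula therefore does not by itself say whether tempering helps, or in which direction.

In the remainder we address both questions. We characterise the models in which the temperature has no first-order effect. We then prove that $\nu>\lambda$ for one class of singularities and $\nu<\lambda$ for another, and place several families of networks in these classes. To our knowledge, these are the first general strict inequalities between the two quantities.

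## 2 A predictive view on singular models

### 2.1 Comparing temperatures predictively

We observe independent and identically distributed pairs $(x_i,y_i)$ with $y_i=\eta^\star(x_i)+\varepsilon_i\in\mathbb R^N$. The noise $\varepsilon_i\sim\mathrm N(0,\kappa I)$ is independent of $x_i$. The model takes $f_\theta(\cdot\mid x)$ to be the $\mathrm N\{\eta_\theta(x),I\}$ density, and $f^\star$ denotes this density with mean $\eta^\star$. Thus $\kappa=1$ is the well-specified case, and $\kappa<1$ means that the likelihood overstates the noise.

The posterior predictive is $p_n^{(\tau)}(y\mid x)=\int f_\theta(y\mid x)\,\pi_n^{(\tau)}(d\theta)$. We score it by the excess logarithmic loss

$$R_n(\tau)=E\log\{f^\star(y\mid x)/p_n^{(\tau)}(y\mid x)\},$$

where the expectation is over a new pair only. For $\kappa=1$ this is the Kullback–Leibler divergence from the truth. We write $G(\tau)$ for the mean of the limiting distribution of $nR_n(\tau)$, and call it the *risk*. Total variation distances $d_{\mathrm{TV}}$ are averaged over a new input.

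### 2.2 Normal location example

Take no inputs, $N=\kappa=1$, $\eta^\star=0$ and a standard normal prior. Our results give three different pictures.

- If $\eta_\theta=\theta$, then $G(\tau)=1/2$ for all $\tau$.
- If $\eta_\theta=\theta^3$, then $G(1)=1/6$. Every warm temperature does better, every cold one does worse, and $G(\tau)\to1/18$ as $\tau\to0$.
- If $\eta_\theta=|\theta|^2$ with $\theta\in\mathbb R^p$ and $p\ge2$, then $G(1)=p/4$. Every cold temperature does better, and $G(\tau)\le p/(4\tau)+1/2$ for $\tau\ge1$.

All three models are well specified, and all three posteriors concentrate. They differ in the induced prior on the mean near zero, whose density is proportional to $1$, to $|h|^{-2/3}$ and to $h^{p/2-1}1_{\{h>0\}}$ respectively.

## 3 The temperature matters unless the model is predictively regular

### 3.1 Technical results

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2$ under the input distribution. We make two assumptions.

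**Assumption 1.** There are a separable Hilbert space $\mathcal K$ of functions, on which $\|\cdot\|$ is a norm, and a constant $C$ such that $\sup_x|h(x)|\le C\|h\|_{\mathcal K}$ for all $h\in\mathcal K$. For all $\theta$ in the support of the prior,

$$\|\eta_\theta-\eta^\star\|_{\mathcal K}\le C\|\eta_\theta-\eta^\star\|.$$

Put $Z(t)=\int\exp(-t\|\eta_\theta-\eta^\star\|^2/2)\,\pi(d\theta)$. Let $\rho_t$ be the law of $t^{1/2}(\eta_\theta-\eta^\star)$ when $\theta$ has distribution $Z(t)^{-1}\exp(-t\|\eta_\theta-\eta^\star\|^2/2)\,\pi(d\theta)$.

**Assumption 2.** As $t\to\infty$, the laws $\rho_t$ converge weakly in $\mathcal K$ to a law $\rho$. For some $\lambda>0$ and all $s>0$, $Z(st)/Z(t)\to s^{-\lambda}$.

Neither assumption involves identifiability. Lemma 2 in the appendix shows that both hold for polynomial models with Gaussian priors, and for analytic models on a finite set of inputs with smooth compactly supported priors. Section 4 gives further cases.

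The measure $\mu(dh)=e^{\|h\|^2/2}\rho(dh)$ is the prior on regression functions, magnified about the truth. We call the model *predictively regular* if $\mu$ is a multiple of Lebesgue measure on a finite-dimensional subspace. Equivalently, $\rho$ is standard Gaussian on that subspace.

For $\xi$ in the dual space $\mathcal K^*$, let $m(\xi)$ and $v(\xi)$ be the mean and the total $L^2$ variance of the probability measure $\rho^\xi(dh)\propto e^{\xi(h)}\rho(dh)$. Let $W$ be the centred Gaussian element of $\mathcal K^*$ with $E\{W(h)^2\}=\|h\|^2$. The singular fluctuation is

$$\nu(s)=\tfrac12E\{v(s^{1/2}W)\}.$$

The next lemma is Watanabe's formula. We include a proof because his conditions require a compact parameter space.

**Lemma 1.** Under Assumptions 1 and 2, $nR_n(\tau)$ converges in distribution for every $\tau>0$, and the limit has mean

$$G(\tau)=\lambda+(1-1/\tau)\{\kappa\,\nu(\kappa\tau)-\lambda\}.\tag{1}$$

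Our first result identifies when the temperature has no first-order effect on the predictive.

**Theorem 1.** Under Assumptions 1 and 2, the following are equivalent.

(a) For some $\tau\ne\tau'$, $n^{1/2}d_{\mathrm{TV}}(p_n^{(\tau)},p_n^{(\tau')})\to0$ in probability.

(b) The same holds for all $\tau$ and $\tau'$.

(c) The model is predictively regular.

In that case the subspace has dimension $2\lambda$, and $\nu\equiv\lambda$.

The next two theorems give the direction of the effect in models that are not predictively regular.

**Theorem 2.** Let Assumptions 1 and 2 hold. Suppose that $\rho$ is a mixture of centred Gaussian measures and that the model is not predictively regular. Then $\nu$ is non-decreasing and $\nu(s)>\lambda$ for all $s>0$. Moreover:

(a) If $\kappa\ge1$, then $G(\tau)<G(1)<G(\tau')$ whenever $\tau<1<\tau'$.

(b) The equation $\kappa^\star\nu(\kappa^\star)=\lambda$ has a unique solution, and $\kappa^\star\in(0,1)$. Some $\tau>1$ satisfies $G(\tau)<G(1)$ if and only if $\kappa<\kappa^\star$.

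(c) If $\kappa=1$ and $\mathcal K$ is finite-dimensional, then $G(\tau)\to\operatorname{tr}(S_0^2)/2$ as $\tau\to0$. Here $S_0$ is the $L^2$ covariance of $\rho$, which satisfies $0\preceq S_0\preceq I$ and $\operatorname{tr}S_0=2\lambda$.

**Theorem 3.** Let Assumptions 1 and 2 hold. Suppose that $\mu$ has a log-concave density on a subspace of dimension $q<\infty$ and that the model is not predictively regular. Then $\nu(s)\le q/2\le\lambda$ and $\nu(s)<\lambda$ for all $s>0$. Moreover:

(a) If $\kappa\le1$, then $G(\tau)>G(1)>G(\tau')$ whenever $\tau<1<\tau'$.

(b) For every $\kappa$ and every $\tau\ge1$, $G(\tau)\le\lambda/\tau+(1-1/\tau)\kappa q/2$.

### 3.2 Interpretation

Theorem 1 is compatible with the result of McLatchie et al. (2024), since all fixed temperatures do give the same limiting predictive. However, outside the predictively regular case, two predictives differ by as much, in order of magnitude, as each differs from $f^\star$. This is so, for instance, whenever $2\lambda$ is not an integer.

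For $\kappa=1$, Equation 1 gives $G'(1)=\nu(1)-\lambda$. In the limit, $2\nu(1)$ is the expected posterior variance of $n^{1/2}\eta_\theta$, and $2\lambda$ is the expected squared error of its posterior mean. Slight cooling therefore helps when the Bayes posterior is already overconfident, and hurts when it is conservative.

Under Theorem 2 the prior shrinks towards the truth, as scale mixtures of normals do (Strawderman, 1971), and warming strengthens the shrinkage. Under Theorem 3 the prior pushes the fit away from the truth, and cooling weakens the push. In the first class a cold posterior effect is evidence that the likelihood overstates the noise. In the second it occurs with a correct likelihood.

None of this contradicts the optimality of Bayes' rule, which holds on average over the prior. Our comparisons are made at a fixed truth for which the model is overparameterised. They are not uniform over neighbouring truths.

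## 4 Applicability to neural networks

### 4.1 Smooth sets of true parameters

We first separate two kinds of non-identifiability.

**Proposition 1.** Let $\mathcal K$ be a space as in the first sentence of Assumption 1. Let $\theta\mapsto\eta_\theta-\eta^\star\in\mathcal K$ be twice continuously differentiable on an open subset of $\mathbb R^p$, in which the prior has a continuous, compactly supported density. Suppose that $\Theta^\star=\{\theta:\eta_\theta=\eta^\star\}$ is a smooth submanifold of codimension $q\ge1$ on which the derivative $D\eta_\theta$ has rank $q$. Suppose also that the prior density is positive somewhere on $\Theta^\star$.

Then Assumptions 1 and 2 hold, $\lambda=q/2$, and $\rho$ is a mixture of centred Gaussian measures. The model is predictively regular if and only if $D\eta_\theta$ has the same range at all points of $\Theta^\star$ with positive prior density.

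Exact symmetries, such as permutations of units, leave the range unchanged and do not make the temperature matter. Redundancy can. If the outgoing weights of a unit vanish, its incoming weights move freely along $\Theta^\star$ and typically rotate the range. Theorem 2 then applies to a smooth network of any depth, provided the prior is confined to a region where the rank condition holds. The remaining results need no rank condition.

### 4.2 Deep linear networks

Let $\eta_\theta(x)=A_L\cdots A_1x$, where $L\ge2$ and $A_j\in\mathbb R^{d_j\times d_{j-1}}$. All entries are independent centred normals, with a variance that may depend on the layer. The inputs are bounded and $E(xx^{\mathsf T})$ is nonsingular. The truth is $\eta^\star(x)=B^\star x$, where $B^\star$ has rank $r\le\min_jd_j$. Let $H$ be the smallest hidden width, and let $q_0=r(d_0+d_L-r)$ be the dimension of the set of rank-$r$ matrices.

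**Theorem 4.** For every such network and truth, Assumptions 1 and 2 hold and $\rho$ is a mixture of centred Gaussian measures. If $r<\min_jd_j$, then

$$0<c:=\frac{2\lambda-q_0}{(d_0-r)(d_L-r)}\le\min\Big\{1,\ \frac{H-r}{\max(d_0,d_L)-r}\Big\},$$

and the model is predictively regular if and only if $c=1$. If in addition $\kappa=1$ and $E(xx^{\mathsf T})=I$, then

$$\lim_{\tau\to0}G(\tau)-q_0/2=c\,\{G(1)-q_0/2\}.$$

In particular, Theorem 2 applies whenever $r<\min_jd_j$ and $H<\max(d_0,d_L)$. The quantity $q_0/2$ is the risk of a network whose bottleneck equals the true rank. Warming thus multiplies the price of overparameterisation by a factor that approaches $c$, which is small for a narrow bottleneck.

### 4.3 Shallow nonlinear networks

Let $\phi_b(x)$ be a real, infinitely differentiable function of $(b,x)$. The weights $b$ range over a closed box $\mathcal B\subset\mathbb R^d$, and the support of the inputs is a closed ball. We assume *strong identifiability* (Chen, 1995; Heinrich and Kahn, 2018): the derivatives $\partial_b^\alpha\phi_b$, over all orders $\alpha$ and all $b\in\mathcal B$, are linearly independent. This holds for $\exp(-|x-b|^2)$. It also holds for $\tanh(b^{\mathsf T}x)$ if $\mathcal B$ does not meet $-\mathcal B$; see Appendix A.3.

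**Theorem 5.** Fix $r\ge1$ distinct points $b_1^\star,\dots,b_r^\star$ in the interior of $\mathcal B$.

(a) *Learnt output weights.* Let $\eta_\theta=\sum_{j\le H}a_j\phi_{b_j}$ and $\eta^\star=\sum_{i\le r}a_i^\star\phi_{b_i^\star}$, with $0<|a_i^\star|<A$. Let the prior have a positive continuous density on $([-A,A]\times\mathcal B)^H$. If $1\le H-r\le d/3$, then the hypotheses of Theorem 2 hold, with $\lambda=(rd+H)/2$.

(b) *Fixed output weights.* Let $\eta_\theta=H^{-1}\sum_{j\le H}\phi_{b_j}$ and $\eta^\star=r^{-1}\sum_{i\le r}\phi_{b_i^\star}$. Let the prior have a positive continuous density on $\mathcal B^H$. If $H/r$ is an integer and $H/r\ge d+2$, then the hypotheses of Theorem 3 hold, with $\lambda=d(H+r)/4$ and $q=rd(d+3)/2$.

In case (b) with $\kappa=1$, the Bayes risk $d(H+r)/4$ grows linearly with the width. In contrast, $G(\tau)\le rd(d+5)/4$ for every $\tau\ge H/r$, whatever the width.

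In case (a) the posterior switches the redundant units off, whereas in case (b) they must duplicate true units. Rousseau and Mengersen (2011) found the same two behaviours in overfitted mixtures. Theorem 5 shows that they can call for opposite temperatures.

## 5 Discussion

Posterior concentration makes the temperature irrelevant to the limit of the predictive. Whether it is irrelevant to the leading error depends on the shape of the prior near the truth, and among the models studied here only one shape has that property. Overparameterised networks generally have other shapes, and these can favour either direction of tempering.

Our results concern Gaussian regression with a fixed architecture as $n\to\infty$, and risk means the mean of a limiting distribution. The two classes in Theorems 2 and 3 are not exhaustive. We have not determined the direction for deep nonlinear networks with unrestricted priors, or for very wide networks with learnt output weights. The main obstacle is to decide whether redundant units are switched off or duplicate others. We also do not know whether a constant risk $G$ implies predictive regularity outside our two classes.

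## References

Adlam, B., Snoek, J. and Smith, S. L. (2020). Cold posteriors and aleatoric uncertainty. arXiv:2008.00029.

Aitchison, L. (2021). A statistical theory of cold posteriors in deep neural networks. *ICLR*.

Aoyagi, M. (2024). Consideration on the learning efficiency of multiple-layered neural networks with linear units. *Neural Networks* 172.

Aoyagi, M. and Watanabe, S. (2005). Stochastic complexities of reduced rank regression in Bayesian estimation. *Neural Networks* 18.

Arnold, V. I., Gusein-Zade, S. M. and Varchenko, A. N. (1988). *Singularities of Differentiable Maps*, Volume II. Birkhäuser.

Bernstein, I. N. (1972). The analytic continuation of generalized functions with respect to a parameter. *Funct. Anal. Appl.* 6.

Bhattacharya, A., Pati, D. and Yang, Y. (2019). Bayesian fractional posteriors. *Ann. Statist.* 47.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22.

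Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8.

Chen, J. (1995). Optimal rate of convergence for finite mixture models. *Ann. Statist.* 23.

Cheng, J. R., Odgers, J. and Fortuin, V. (2026). Prior choice and the cold posterior effect in practical Bayesian neural networks. arXiv:2611.38844.

Fortuin, V. et al. (2022). Bayesian neural network priors revisited. *ICLR*.

Grünwald, P. and van Ommen, T. (2017). Inconsistency of Bayesian inference for misspecified linear models, and a proposal for repairing it. *Bayesian Anal.* 12.

Heinrich, P. and Kahn, J. (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. *Ann. Statist.* 46.

Holmes, C. C. and Walker, S. G. (2017). Assigning a value to a power likelihood in a general Bayesian model. *Biometrika* 104.

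Kapoor, S., Maddox, W. J., Izmailov, P. and Wilson, A. G. (2022). On uncertainty, tempering, and data augmentation in Bayesian classification. *NeurIPS*.

Kashiwara, M. (1976). B-functions and holonomic systems. *Invent. Math.* 38.

Lehalleur, S. P. and Rimányi, R. (2024). Geometry of fibers of the multiplication map of deep linear neural networks. arXiv:2411.19920.

McLatchie, Y., Fong, E., Frazier, D. T. and Knoblauch, J. (2024). Predictive performance of power posteriors. arXiv:2408.08806.

Plummer, S. (2026). Thermodynamic response functions in singular Bayesian models. arXiv:2603.05480.

Ray, R., Avella Medina, M. and Rush, C. (2026). Statistical guarantees for data-driven posterior tempering. arXiv:2601.09122.

Rousseau, J. and Mengersen, K. (2011). Asymptotic behaviour of the posterior distribution in overfitted mixture models. *J. R. Statist. Soc. B* 73.

Strawderman, W. E. (1971). Proper Bayes minimax estimators of the multivariate normal mean. *Ann. Math. Statist.* 42.

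Syring, N. and Martin, R. (2019). Calibrating general posterior credible regions. *Biometrika* 106.

Watanabe, S. (2009). *Algebraic Geometry and Statistical Learning Theory*. Cambridge University Press.

Watanabe, S. (2010). Equations of states in singular statistical estimation. *Neural Networks* 23.

Wenzel, F. et al. (2020). How good is the Bayes posterior in deep neural networks really? *ICML*.

Yamada, K. and Watanabe, S. (2012). Statistical learning theory of quasi-regular cases. *IEICE Trans. Fundamentals* E95-A.

Zhang, Y., Wu, Y.-S., Ortega, L. A. and Masegosa, A. R. (2024). The cold posterior effect indicates underfitting, and cold posteriors represent a fully Bayesian method to mitigate it. *Trans. Mach. Learn. Res.*

## Appendix A Technical results

### A.1 Notation

Positive constants $C$ may change from line to line. We identify $g\in L^2$ with the functional $(g,\cdot)$ on $\mathcal K$. Since $\|\cdot\|$ is a norm on $\mathcal K$, these functionals are dense in $\mathcal K^*$, and $W$ has full support.

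Put $\mu_t(dh)=e^{\|h\|^2/2}\rho_t(dh)$. This is $Z(t)^{-1}$ times the prior law of $t^{1/2}(\eta_\theta-\eta^\star)$. The measures $\mu_t$ and $\mu$ are carried by the closed cone $\{\|h\|_{\mathcal K}\le C\|h\|\}$.

For every $s>0$ we have $\int e^{-s\|h\|^2/2}\,d\mu_t=Z(st)/Z(t)\to s^{-\lambda}$. By uniform integrability,

$$\int\varphi\,d\mu_t\to\int\varphi\,d\mu\tag{2}$$

for every continuous $\varphi$ bounded on the cone by $Ce^{-\delta\|h\|^2}$ for some $\delta>0$. In particular $\int e^{\delta\|h\|^2}d\rho<\infty$ for $\delta<1/2$, so $m$ and $v$ are smooth on $\mathcal K^*$.

The measure $\mu_{st}$ is $Z(t)/Z(st)$ times the image of $\mu_t$ under $h\mapsto s^{1/2}h$. Hence $\mu$ is homogeneous:

$$\int\varphi(s^{1/2}h)\,\mu(dh)=s^{-\lambda}\int\varphi\,d\mu.\tag{3}$$

Taking $\varphi(h)=\exp\{\xi(h)-\|h\|^2/2\}$ and differentiating at $s=1$ gives

$$\|m(\xi)\|^2+v(\xi)-\xi\{m(\xi)\}=2\lambda.\tag{4}$$

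The Cauchy–Schwarz inequality and Equation 4 give $\|m(\xi)\|^2+v(\xi)\le4\lambda+C\|\xi\|_{\mathcal K^*}^2$. So $\nu$ is finite and continuous on $[0,\infty)$.

Now let $\xi=s^{1/2}W$. Gaussian integration by parts, applied to the density $e^{\xi(h)}/\int e^{\xi}d\rho$ at each $h$, gives the first identity below. The second then follows from Equation 4:

$$E[\xi\{m(\xi)\}]=2s\,\nu(s),\qquad E\|m(\xi)\|^2=2\lambda+2(s-1)\nu(s).\tag{5}$$

### A.2 Main results

**Proof of Lemma 1.** Write $h=n^{1/2}(\eta_\theta-\eta^\star)$, and put

$$\xi_n(h)=n^{-1/2}\sum_i\varepsilon_i^{\mathsf T}h(x_i),\qquad\|h\|_n^2=n^{-1}\sum_i|h(x_i)|^2.$$

The posterior law of $h$ is proportional to $\exp\{\tau\xi_n(h)-\tau\|h\|_n^2/2\}\,\mu_n(dh)$. Denote expectation under it by $\langle\cdot\rangle$.

Evaluation is bounded on $\mathcal K$. The central limit theorem in $\mathcal K^*$ therefore gives $\xi_n\to\kappa^{1/2}W$ in distribution. The law of large numbers for Hilbert–Schmidt operators gives $\|h\|_n^2\to\|h\|^2$ uniformly on the unit ball of $\mathcal K$. By Skorokhod's representation we may assume that both limits hold almost surely, and fix an outcome.

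On the cone, the exponent converges uniformly on bounded sets and is eventually at most $C-\tau\|h\|^2/4$. By Equation 2, the posterior law of $h$ converges weakly and $\langle e^{\tau\|h\|^2/8}\rangle$ stays bounded. By Equation 3, the limit is the image of $\rho^{\xi_\tau}$ under $h\mapsto\tau^{-1/2}h$, where $\xi_\tau=(\kappa\tau)^{1/2}W$.

For a new pair with noise $\varepsilon$, put $u=n^{-1/2}h(x)$ and $\zeta=\varepsilon^{\mathsf T}u-|u|^2/2$. Then $R_n(\tau)=-E\log\langle e^\zeta\rangle$, and

$$|\zeta|\le\bar\zeta:=Cn^{-1/2}(|\varepsilon|^2+\|h\|^2).$$

Taylor's theorem for $s\mapsto\log\langle e^{s\zeta}\rangle$ gives

$$\big|\log\langle e^\zeta\rangle-\langle\zeta\rangle-\tfrac12(\langle\zeta^2\rangle-\langle\zeta\rangle^2)\big|\le C\langle\bar\zeta^3e^{\bar\zeta}\rangle e^{\langle\bar\zeta\rangle}.$$

The right side has expectation $O(n^{-3/2})$ over the new pair. Therefore

$$nR_n(\tau)=\tfrac12\langle\|h\|^2\rangle-\tfrac\kappa2\big\langle\|h-\langle h\rangle\|^2\big\rangle+o(1)\to\frac{\|m(\xi_\tau)\|^2+(1-\kappa)v(\xi_\tau)}{2\tau}.\tag{6}$$

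Taking expectations of the limit and using Equation 5 gives Equation 1. ∎

**Proof of Theorem 1.** The $\mathrm N(u,I)$ density differs in $L^1$ by at most $C|u|^2$ from $1+u^{\mathsf T}z$ times the $\mathrm N(0,I)$ density. Put $\bar h_\tau=\tau^{-1/2}m(\xi_\tau)$. The preceding proof, applied at both temperatures, shows that

$$n^{1/2}d_{\mathrm{TV}}(p_n^{(\tau)},p_n^{(\tau')})\to(2\pi)^{-1/2}E_x|\bar h_\tau(x)-\bar h_{\tau'}(x)|$$

in distribution.

If (c) holds, then $m$ is linear, so the limit vanishes and (b) holds. Clearly (b) implies (a).

Suppose that (a) holds with $\tau<\tau'$, and put $\delta=(\tau/\tau')^{1/2}$. Then $\bar h_\tau=\bar h_{\tau'}$ almost surely. By continuity and full support, $m(\delta\xi)=\delta m(\xi)$ for all $\xi$. Thus $m(0)=0$, and $m(\xi)=\lim_j\delta^{-j}m(\delta^j\xi)$ equals its own derivative at zero.

It follows that $m(g)=S_0g$ for $g\in L^2$, where $S_0$ is the covariance of $\rho$. Integrating along rays gives $\log\int e^{(g,h)}d\rho=(g,S_0g)/2$, so $\rho$ is centred Gaussian. Equation 4 now reads

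$$\|S_0g\|^2+\operatorname{tr}S_0-(g,S_0g)=2\lambda\qquad\text{for all }g.$$

Hence $S_0$ is an orthogonal projection of rank $2\lambda$. This is (c), and then $v\equiv2\lambda$. ∎

**Proof of Theorem 2.** Write $\rho=\int\mathrm N(0,S)\,\Lambda(dS)$, where $S$ denotes the covariance in $L^2$. Since $\int e^{\delta\|h\|^2}d\rho<\infty$ for all $\delta<1/2$, we have $0\preceq S\preceq I$ almost surely. For $g\in L^2$,

$$m(g)=S_gg,\qquad S_g=\frac{\int S\,e^{(g,Sg)/2}\,\Lambda(dS)}{\int e^{(g,Sg)/2}\,\Lambda(dS)},\qquad0\preceq S_g\preceq I.$$

So the continuous function $\Delta(\xi)=\xi\{m(\xi)\}-\|m(\xi)\|^2$ satisfies $\Delta(g)=(g,(S_g-S_g^2)g)\ge0$. By density it is non-negative on all of $\mathcal K^*$. Equation 5 gives

$$2\{\nu(s)-\lambda\}=E\{\Delta(s^{1/2}W)\}\ge0.$$

Suppose that equality holds for some $s>0$. Then $\Delta$ vanishes identically. Letting $g\to0$ along rays gives $S_0=S_0^2$, so $S_0=\int S\,d\Lambda$ is a projection. Because $0\preceq S\preceq I$, almost every $S$ must be the identity on the range of $S_0$ and zero on its kernel. Thus $S=S_0$ almost surely, and the model is predictively regular. This contradiction proves $\nu(s)>\lambda$. The argument also shows that a model whose $\rho$ is such a mixture is predictively regular if and only if $S_0$ is a projection.

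Next, $s^{-1/2}(g,m(s^{1/2}g))$ is the mean of $(g,Sg)$ under $\Lambda$ tilted by $e^{s(g,Sg)/2}$. It is therefore non-decreasing in $s$. By density the same is true with $W$ in place of $g$. The expectation is then $2\nu(s)$ by Equation 5, so $\nu$ is non-decreasing.

Part (a) follows from Equation 1.

For (b), the function $\kappa\mapsto\kappa\nu(\kappa)$ is continuous and strictly increasing. It vanishes at zero and exceeds $\lambda$ at one, which gives $\kappa^\star$. If $\kappa\ge\kappa^\star$, then $\kappa\nu(\kappa\tau)\ge\lambda$ for all $\tau>1$. If $\kappa<\kappa^\star$, the opposite strict inequality holds for $\tau$ near one. Equation 1 gives the claim.

For (c), identify $W$ with a standard normal vector. Equation 6 gives $G(\tau)=E\|S_{\tau^{1/2}W}W\|^2/2$, which tends to $\operatorname{tr}(S_0^2)/2$ by dominated convergence. Equation 4 at $\xi=0$ gives $\operatorname{tr}S_0=2\lambda$. ∎

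**Proof of Theorem 3.** On the subspace, $\rho^\xi$ has a density proportional to $e^{-\|h\|^2/2}$ times a log-concave function. Any such law has covariance at most $I$ (Brascamp and Lieb, 1976). Hence $v\le q$ and $\nu\le q/2$.

A log-concave density is locally bounded, so $\mu(\|h\|\le\delta)=O(\delta^q)$ as $\delta\to0$. By Equation 3 this mass is a positive multiple of $\delta^{2\lambda}$. Hence $q\le2\lambda$.

Suppose that $\nu(s)=\lambda$ for some $s>0$. Then $q=2\lambda$ and, by continuity and full support, $\rho^\xi$ has covariance $I$ for every $\xi$. The cumulant generating function of $\rho$ is then quadratic, so $\rho$ is Gaussian with covariance $I$. Equation 4 at $\xi=0$ forces its mean to vanish, and the model is predictively regular. This contradiction proves $\nu<\lambda$. Parts (a) and (b) follow from Equation 1. ∎

### A.3 Additional results

**Lemma 2.** Let the functions $\eta_\theta$ lie in a finite-dimensional space of bounded functions on which $\|\cdot\|$ is a norm. Let $\eta^\star=\eta_{\theta^\star}$ and let $\theta\mapsto\eta_\theta$ be non-constant. Assumptions 1 and 2 hold in either of the following cases.

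(i) The map is polynomial on $\mathbb R^p$ and the prior is a non-degenerate Gaussian.

(ii) The map is analytic on a connected open set, in which the prior has a smooth, compactly supported density that is positive at $\theta^\star$.

**Proof.** Assumption 1 is immediate. Put $K(\theta)=\|\eta_\theta-\eta^\star\|^2/2$. Let $\psi$ be a Schwartz function in case (i), or a smooth function of compact support in case (ii). We use the classical fact that $\int e^{-tK}\psi\,d\theta$ has an asymptotic expansion in terms $t^{-\alpha}(\log t)^j$. Here $\alpha$ ranges over a discrete set of positive rationals, with finitely many integers $j\ge0$ for each $\alpha$. In case (i) this follows by Mellin inversion from Bernstein (1972) and Kashiwara (1976). For case (ii) see Arnold et al. (1988, Chapter 7).

Since $Z(t)\ge C^{-1}t^{-p/2}$ for large $t$, the expansion of $Z$ has a leading term. Hence $Z(st)/Z(t)\to s^{-\lambda}$ for some $\lambda>0$. In particular $\int e^{\|h\|^2/4}d\rho_t=Z(t/2)/Z(t)$ is bounded.

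If $P$ is a monomial of degree $k$, then

$$\int P\,d\rho_t=t^{k/2}Z(t)^{-1}\int e^{-tK}P(\eta_\theta-\eta^\star)\,d\pi.$$

By the expansion, this either tends to zero or is asymptotic to a multiple of $t^a(\log t)^b$ for some $a$ and $b$. It is bounded, so it converges. All moments therefore converge, and the uniform Gaussian tail bound gives weak convergence. ∎

**Proof of Proposition 1.** On the support of the prior and near $\Theta^\star$, both norms of $\eta_\theta-\eta^\star$ are comparable to the distance from $\theta$ to $\Theta^\star$. Away from $\Theta^\star$, both are bounded above and below by compactness. This gives Assumption 1.

In a tubular neighbourhood write $\theta=\theta_0+t^{-1/2}z$, with $\theta_0\in\Theta^\star$ and $z$ normal to $\Theta^\star$. Then $t^{1/2}(\eta_\theta-\eta^\star)$ converges to $D\eta_{\theta_0}z$, and its norm is at least $C^{-1}|z|$. Dominated convergence shows that $t^{q/2}Z(t)$ has a positive limit. It also shows that $\rho$ is a mixture of the standard Gaussians on the ranges of $D\eta_{\theta_0}$. The mixing weight is the prior density at $\theta_0$ divided by the normal Jacobian.

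By the proof of Theorem 2, the model is predictively regular exactly when this mixture is degenerate. The range depends continuously on $\theta_0$, which gives the last claim. ∎

**Proof of Theorem 4.** Lemma 2 gives the assumptions. Write $B=A_L\cdots A_1$ and identify $h=t^{1/2}(B-B^\star)$ with a matrix.

*Translation invariance.* For a fixed square matrix $Q$, the substitution $A_1\mapsto A_1(I+t^{-1/2}Q)$ sends $h$ to $h+B^\star Q+t^{-1/2}hQ$. On $\{|A_1|\le t^{1/8}\}$ it changes the prior by a factor that tends uniformly to one. The complement has prior mass $o\{Z(t)\}$, before and after the substitution. Hence $\mu$ is invariant under translation by $B^\star Q$.

The same argument applies to left multiplication of $A_L$. So $\mu$ is invariant under translation by the space $T=\{B^\star Q+Q'B^\star\}$, which has dimension $q_0$.

*Gaussian mixture.* Rotate the outputs so that only the first $r$ rows of $B^\star$ are non-zero. Split $h$ into its first $r$ rows $h_1$ and the remaining rows $h_2$, so that $\|h\|^2=\|h_1\|^2+\|h_2\|^2$. The matrices $B^\star Q$ fill the space of $h_1$. Under $\rho$, the block $h_1$ is therefore standard Gaussian and independent of $h_2$.

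Under $\rho_t$, condition on all parameters except the last $d_L-r$ rows of $A_L$. Then $h_2$ is a linear image of a centred Gaussian, tilted by $e^{-\|h_2\|^2/2}$. It is thus centred Gaussian, with a covariance that is at most $I$ and has rank at most $H(d_L-r)$.

Such covariances form a compact set, so the limiting law of $h_2$ is a mixture of the same kind. Hence $\rho$ is a mixture of centred Gaussians, and

$$2\lambda=\operatorname{tr}S_0\le rd_0+H(d_L-r)=q_0+(H-r)(d_L-r).\tag{7}$$

*The constant $c$.* Up to a scalar, $\mu$ is the vague limit of the rescaled prior, so it does not depend on $E(xx^{\mathsf T})$. Neither then do $\lambda$ and predictive regularity, and we may take $E(xx^{\mathsf T})=I$. Transposing the network leaves $Z(t)$ unchanged, so Equation 7 also holds with $d_0$ and $d_L$ exchanged.

Rotate the inputs so that $B^\star$ is supported on its upper-left $r\times r$ block. Then $T^\perp$ is the lower-right block. The law $\rho$ is invariant under orthogonal transformations of the rows and columns of this block, and these act irreducibly on it. Together with translation invariance and $\operatorname{tr}S_0=2\lambda$, this gives

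$$S_0=I_T\oplus c\,I_{T^\perp}.$$

The upper bounds on $c$ follow from $S_0\preceq I$ and Equation 7.

To see that $c>0$, let $P_\epsilon=\pi(\|B-B^\star\|\le\epsilon)$. The orbit of $B^\star$ under the maps $B\mapsto Q'BQ$, with $Q$ and $Q'$ invertible, is a manifold of dimension $q_0$. So at least $C^{-1}\epsilon^{-q_0}$ such maps, all in a small fixed neighbourhood of the identity, send the ball $\{\|B-B^\star\|\le\epsilon\}$ to disjoint sets. These maps act on $A_1$ and $A_L$. If $\pi'$ is the prior with all variances doubled, each image therefore has $\pi'$-mass at least $C^{-1}P_\epsilon$.

On every image, a fixed minor of $B$ of order $r+1$ is $O(\epsilon)$. This minor is a non-zero polynomial in $\theta$, because $r<\min_jd_j$. A non-zero polynomial of degree $k$ in Gaussian variables is at most $\epsilon$ in modulus with probability $O(\epsilon^{1/k})$ (Carbery and Wright, 2001). Hence $P_\epsilon=O(\epsilon^{q_0+1/k})$, so $2\lambda>q_0$.

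Finally, $S_0$ is a projection if and only if $c=1$. Moreover $\operatorname{tr}(S_0^2)=q_0+c(2\lambda-q_0)$ and $G(1)=\lambda$. The last display of the theorem follows from Theorem 2(c) when $c<1$, and from Theorem 1 when $c=1$. ∎

For shallow networks, let $\mathcal K$ be a Sobolev space on the input ball, of order high enough to embed in the continuous functions. For a signed measure $\Gamma$ on $\mathcal B$, write $\Gamma\phi=\int\phi_b\,\Gamma(db)$.

**Lemma 3.** For each $J$ there are $\ell$ and $C$ such that every $\Gamma$ with at most $J$ atoms satisfies

$$\|\Gamma\phi\|_{\mathcal K}\le C\|\Gamma\phi\|,\qquad|\Gamma(g)|\le C\|\Gamma\phi\|\,\|g\|_{C^\ell}\quad\text{for all }g\in C^\ell(\mathcal B).$$

**Proof.** Let $|\Gamma|$ be the largest value of $|\Gamma(b^\alpha)|$ over monomials of degree less than $J$ in each variable, and let $\ell=dJ$. Interpolate $g$ by Newton's formula on the product grid formed by the coordinates of the atoms. The coefficients are mixed divided differences, which are bounded by $C\|g\|_{C^\ell}$. Hence $|\Gamma(g)|\le C|\Gamma|\,\|g\|_{C^\ell}$. By duality, $\|\Gamma\phi\|_{\mathcal K}\le C|\Gamma|$.

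It remains to show that $|\Gamma|\le C\|\Gamma\phi\|$. Otherwise there are $\Gamma_n$ with $|\Gamma_n|=1$ and $\|\Gamma_n\phi\|\to0$. Along a subsequence the atoms converge, and $\Gamma_n$ has a weak-$*$ limit $\Gamma$ in the dual of $C^\ell(\mathcal B)$. This limit is a distribution with finite support, and so a finite combination of derivatives of point masses. It satisfies $|\Gamma|=1$ and $\Gamma\phi=0$, contradicting strong identifiability. ∎

We also verify strong identifiability for $\tanh$. A linear relation has the form $\sum_{j,k}P_{jk}(x)\tanh^{(k)}(b_j^{\mathsf T}x)=0$, with $P_{jk}$ homogeneous of degree $k$, and it extends to complex $x$. Take the longest $b_j$ that occurs, and the largest $k$ with $P_{jk}\ne0$. Terms belonging to other units are regular at generic points of the hyperplane $b_j^{\mathsf T}x=i\pi/2$. The leading pole can cancel only if $P_{jk}$ vanishes on this hyperplane. By homogeneity $P_{jk}=0$, a contradiction.

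**Proof of Theorem 5.** Lemma 3 gives Assumption 1 in both cases. Choose $\delta>0$ so that the balls of radius $4\delta$ about the $b_i^\star$ are disjoint. Let $\chi_i$ be smooth, equal to one within $2\delta$ of $b_i^\star$, and zero beyond $3\delta$.

*Part (a).* Put $k=H-r$ and $\Gamma=\sum_ja_j\delta_{b_j}-\sum_ia_i^\star\delta_{b_i^\star}$. Suppose that $\|\eta_\theta-\eta^\star\|\le\epsilon$, with $\epsilon$ small. By Lemma 3, $\Gamma(g)=O(\epsilon\|g\|_{C^\ell})$.

Testing against a bump at $b_i^\star$ shows that some unit lies within $\delta$ of $b_i^\star$ and has weight at least $a_0=\min_i|a_i^\star|/(2H)$ in modulus. Choose one such *leading* unit for each $i$; there are finitely many possible choices. Let the other $k$ units have weights $w=(w_l)$ and positions $z=(z_l)$. Let $U_i$ be the $d\times k$ matrix with columns $z_l-b_i^\star$, and let $s_i$ be its least singular value. Put $\Xi(z)=\max_is_i^{-2}$.

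Fix $i$. Let its leading unit have weight $a$ and position $b_i^\star+u$, and put $\tilde w_l=w_l\chi_i(z_l)$. Testing against $\chi_i$ times polynomials of degree at most two in $b-b_i^\star$ gives

$$a+1^{\mathsf T}\tilde w-a_i^\star=O(\epsilon),\qquad au+U_i\tilde w=O(\epsilon),\qquad auu^{\mathsf T}+U_i\operatorname{diag}(\tilde w)U_i^{\mathsf T}=O(\epsilon).\tag{8}$$

Eliminating $u$ gives $U_iQU_i^{\mathsf T}=O(\epsilon)$, where $Q=\operatorname{diag}(\tilde w)+\tilde w\tilde w^{\mathsf T}/a$. Hence $Q=O(\epsilon s_i^{-2})$. Now $Q1=\tilde w\,(a+1^{\mathsf T}\tilde w)/a$, and the scalar factor is bounded away from zero. So $\tilde w=O(\epsilon s_i^{-2})$. This bounds $w_l$ whenever $z_l$ is within $2\delta$ of a true unit.

If $z_l$ is further than $2\delta$ from every true unit, test against a bump of radius $\delta$ at $z_l$, multiplied by an affine function. Choose the latter equal to one at $z_l$ and zero at the other $z_{l'}$, with coefficients $O(s_1^{-1})$. This gives $w_l=O(\epsilon s_1^{-1})$. In all cases, therefore, $|w|\le C\epsilon\,\Xi(z)$.

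Given $(w,z)$, the first two relations in Equation 8 confine each leading unit to a set of volume $O(\epsilon^{d+1})$. Put $2\lambda=r(d+1)+k$. For fixed $z$, the remaining parameters thus occupy volume at most

$$C\epsilon^{2\lambda}\,\Xi(z)^k.\tag{9}$$

If $s_i\le s$, some column of $U_i$ is within $k^{1/2}s$ of the span of the others. The set of such $z$ has volume $O(s^{d-k+1})$. Hence $\Xi^k$ is integrable when $2k<d-k+1$, that is, when $3k\le d$.

Now fix $z$ with $\Xi(z)<\infty$, and let $h=t^{1/2}(\eta_\theta-\eta^\star)$ range over a bounded set. The bounds above place the leading units within $O(t^{-1/2})$ of the true units, and $w$ within $O(t^{-1/2})$ of zero. In particular, the choice of leading units is unique for large $t$. The derivative of $\eta_\theta$ in these $2\lambda$ parameters is injective, by strong identifiability. Its range is

$$E_z=\operatorname{span}\{\phi_{b_i^\star},\ \nabla_b\phi_{b_i^\star},\ \phi_{z_l}:i\le r,\ l\le k\}.$$

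Rescale these parameters by $t^{1/2}$. Equation 9, applied to shells in $\|h\|$, dominates their contribution by $C\,\Xi(z)^k$. Parameters with $\|\eta_\theta-\eta^\star\|$ bounded away from zero contribute an exponentially small amount. Dominated convergence gives, for bounded continuous $\varphi$,

$$t^\lambda Z(t)\int\varphi\,d\rho_t\to\int_{\mathcal B^k}\omega(z)\int_{E_z}\varphi(h)e^{-\|h\|^2/2}\,dh\,dz.$$

Here $\omega>0$ is the prior density divided by the Jacobian, summed over the choices of leading units. So Assumption 2 holds, and $\rho$ is a mixture of the standard Gaussians on the spaces $E_z$. These spaces vary with $z$, so the model is not predictively regular.

*Part (b).* Put $M=H/r$. By linear independence, $\eta_\theta=\eta^\star$ if and only if exactly $M$ units sit at each $b_i^\star$. By compactness, it suffices to work near each of these finitely many points.

In cluster $i$ write $u_j=b_j-b_i^\star$. An orthogonal change of variables replaces these vectors by $e_i=M^{-1/2}\sum_ju_j$ and a matrix $V_i\in\mathbb R^{d\times(M-1)}$, with $\sum_ju_ju_j^{\mathsf T}=e_ie_i^{\mathsf T}+V_iV_i^{\mathsf T}$. Testing against $\chi_i(b)(b-b_i^\star)$ and $\chi_i(b)|b-b_i^\star|^2$ in Lemma 3 gives

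$$\sum_i(|e_i|+|V_i|^2)\le C\|\eta_\theta-\eta^\star\|.$$

Substitute $e_i=t^{-1/2}e_i'$ and $V_i=t^{-1/4}V_i'$. By Taylor's theorem,

$$t^{1/2}(\eta_\theta-\eta^\star)\to H^{-1}\sum_i\Big\{M^{1/2}e_i'^{\mathsf T}\nabla_b\phi_{b_i^\star}+\tfrac12\operatorname{tr}\big(V_i'V_i'^{\mathsf T}\nabla_b^2\phi_{b_i^\star}\big)\Big\}.$$

The previous inequality supplies an integrable dominating function. Hence Assumption 2 holds with $\lambda=rd/2+rd(M-1)/4=d(H+r)/4$. The measure $\mu$ is a multiple of the image of Lebesgue measure under the limiting map.

By the Wishart formula, the image of Lebesgue measure under $V\mapsto VV^{\mathsf T}$ has density proportional to $\det(\Sigma)^{(M-d-2)/2}$ on positive definite matrices $\Sigma$. This density is log-concave because $M\ge d+2$. The limiting map is linear and injective in $(e_i',V_i'V_i'^{\mathsf T})_{i\le r}$, by strong identifiability. So $\mu$ has a log-concave density on a space of dimension $q=rd(d+3)/2$. Its support is not a subspace, so the model is not predictively regular. ∎
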